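\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sK{{\mathscr K}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}
\def\sQ{{\mathscr Q}}
\def\tA{\widetilde{\mathscr A}}
\def\rk{\operatorname{rk}}
\def\ch{\operatorname{ch}}
\def\res{\operatorname{res}}
\def\Pic{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Special determinants on a general curve]{Special determinants on a general curve: the dimension bound in every rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
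Osserman found a modified lower bound for the dimension of higher-rank Brill-Noether loci with fixed special determinant, and proved it in several cases with few sections. Grzegorczyk and Newstead conjectured that it holds for all $\alpha$-stable coherent systems. We prove this conjecture for the general curve of every genus, with no restriction on the rank, the number of sections, the determinant or $\alpha$. The main tool is a nonexistence theorem for coherent systems of degree at most $2g-2$, proved by specializing to normalizations of nodal curves on K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of a special determinant on the dimension of higher-rank Brill-Noether loci. Let $C$ be a smooth projective curve of genus $g\geq2$ over $\CC$, and let $\sL\in\Pic^d(C)$. We write $\cG^k_{r,\sL}(C)$ for the stack of pairs $(\sE,V)$, where $\sE$ is a bundle of rank $r$ with an isomorphism $\det\sE\cong\sL$, and $V\subseteq H^0(\sE)$ has dimension $k$. A determinantal count bounds its dimension below by
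$$\rho-g:=(r^2-1)(g-1)-k(k-d+r(g-1)).$$

Osserman \cite[Theorem 1.1]{os2} showed that if $h^1(\sL)\geq m$, one may add $m\binom kr$ to this bound in three cases, each under a nondegeneracy hypothesis: $k=r$; $k=r+1$ and $m=1$; and $r=3$, $k\in\{5,6\}$, $m=1$. Recall that for $\alpha>0$, a pair is \emph{$\alpha$-stable} if the quantity $(d+\alpha k)/r$ is strictly smaller for each of its proper nonzero subpairs. Grzegorczyk and Newstead \cite[Conjecture 2.3]{gn} conjectured that Osserman's bound holds at every $\alpha$-stable pair; see also \cite[Question 4.1]{ne}. We prove this for general curves.

\begin{thm}\label{thm:main}
Let $C$ be a general curve of any genus $g\geq2$. For all $r\geq2$, $k\geq1$ and $\alpha>0$, and every line bundle $\sL$ on $C$, each component of $\cG^k_{r,\sL}(C)$ containing an $\alpha$-stable pair has dimension at least
\begin{equation}\label{eq:bound}
\rho-g+h^1(\sL)\binom kr.
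\end{equation}
\end{thm}

\begin{rems}
(i) If $\sE$ is stable, then $(\sE,V)$ is $\alpha$-stable for small $\alpha$. The theorem therefore applies to all stable bundles, with no hypothesis on $V$.

(ii) In each genus, a single dense open set of curves works for all $r$, $k$, $\alpha$ and $\sL$.

(iii) The cases in \cite{os2} hold on arbitrary curves. So do the results of \S\ref{sec:residue}, which bound the dimension for all $r$, $k$ and $\sL$ in terms of the rank of an explicit linear map.
\end{rems}

As $\binom kr$ can be exponentially large, the theorem has to include a nonexistence statement. We set $s=k-r$ and call $(r,s)$ the \emph{type} of the pair. For $V'\subseteq V$, let $\rk V'$ be the rank of the subsheaf generated by $V'$. We call $(\sE,V)$ \emph{balanced} if $k\rk V'\geq r\dim V'$ for all $V'\subseteq V$.

\begin{thm}\label{thm:empty}
Suppose that a general curve of genus $g\geq2$ carries a balanced pair of type $(r,s)$ and degree $d\leq2g-2$, with $r,s\geq3$ and $k\geq8$. Then $\rho-g+\binom kr\leq0$.

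Moreover, there is no such pair in any genus if $(r,s)$ or $(s,r)$ is, in both coordinates, at least one of $(4,20)$, $(5,16)$ and $(6,10)$.
\end{thm}

In rank $2$, the bound \eqref{eq:bound} is due to Bertram and Feinberg \cite{bef} and Mukai \cite{mu2} for canonical determinant, and to Osserman \cite{os1} for $h^1(\sL)\leq2$. Zhang \cite{zh} proved it for generically generated pairs of rank $2$ on Petri curves. In higher rank, Grzegorczyk and Newstead \cite{gn} showed that it is attained for $k\leq r+1$ under mild conditions on $\sL$.

For Theorem \ref{thm:empty} we use the kernel bundles on K3 surfaces introduced by Lazarsfeld \cite{la}. These were applied to line bundles on singular curves and their normalizations in \cite{go,fkp,ck}, and to bundles of rank $2$ on smooth curves by Bakker and Farkas \cite{baf}. The idea of bounding sections by enclosing a Harder-Narasimhan polygon appears in work of Feyzbakhsh and Li \cite{fl}. Smooth curves on K3 surfaces cannot suffice for us, because bundles on the surface restrict to pairs of exactly the kind we wish to exclude. We use instead a curve with $\delta$ nodes. We take $\delta$ large enough that pairs coming from the surface have too large a degree on the normalization, and small enough that no other pairs appear.

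\section{Relations from the residue theorem}\label{sec:residue}

In this section $C$ is arbitrary. Put $W=H^0(\omega_C\otimes\sL^{-1})$. The comultiplication $\bigwedge^rV\to V\otimes\bigwedge^{r-1}V$ and the isomorphism $\bigwedge^{r-1}\sE\cong\sE^*\otimes\sL$ give maps
$$\kappa_1:\textstyle\bigwedge^rV\to V\otimes H^0(\bigwedge^{r-1}\sE),\qquad
\kappa:\bigwedge^rV\otimes W\to V\otimes H^0(\omega_C\otimes\sE^*).$$
The following is a form of the residue argument of \cite{os1,os2}.

\begin{prop}\label{prop:kappa}
Every component of $\cG^k_{r,\sL}(C)$ through $(\sE,V)$ has dimension at least $\rho-g+\operatorname{rank}\kappa$. In particular, it satisfies \eqref{eq:bound} if $\kappa$ is injective.
\end{prop}

\begin{proof}
Choose a nonzero reduced effective divisor $\Delta$ with $H^1(\sE(\Delta))=0$, and a small smooth chart $T$ at $\sE$ of the stack of bundles with determinant $\sL$. Let $Y\to T$ be the vector bundle of $k$-tuples $(v_1,\dots,v_k)$ of sections of $\sE_t(\Delta)$. Fix local coordinates at the points of $\Delta$, and trivialize the universal bundle to high order along $\Delta\times T$. The $kr\deg\Delta$ polar coefficients $f_\mu$ of the $v_i$ cut out a subscheme $Z$ of the smooth scheme $Y$. The open part of $Z$ where the $v_i$ are independent is a $\mathrm{GL}_k$-torsor over the pullback of $\cG^k_{r,\sL}(C)$ to $T$. Let $z\in Z$ correspond to a basis of $V$.

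For $\xi\in W$ and $i_1<\dots<i_r$, the function $\sum_{x\in\Delta}\res_x\xi(v_{i_1}\wedge\dots\wedge v_{i_r})$ vanishes on $Y$. Splitting each $v_i$ into its polar and regular parts turns this into a relation $\sum c_\mu f_\mu=0$. The vector $(c_\mu(z))$ comes from the terms with exactly one polar factor. It is therefore the pullback of the functional $\kappa(v_{i_1}\wedge\dots\wedge v_{i_r}\otimes\xi)$ under the surjection
$$V^*\otimes H^0(\sE(\Delta)|_\Delta)\to V^*\otimes H^1(\sE).$$
So these vectors span a space of dimension $\operatorname{rank}\kappa$. By Nakayama's lemma, that many of the $f_\mu$ are redundant near $z$, and Krull's theorem gives the bound.
\end{proof}

Let $F=\CC(C)$, and let $M\subseteq V_F$ be the kernel of evaluation at the generic point. Identify $W$ with a subspace of $F$. In a basis of $V_F$ extending one of $M$, we see that
\begin{equation}\label{eq:ker}
\textstyle\ker\kappa=(\bigwedge^rV\otimes W)\cap(\bigwedge^2M\wedge\bigwedge^{r-2}V_F),
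\end{equation}
and likewise for $\kappa_1$ with $\CC$ in place of $W$. In particular, $\kappa$ is injective if $k-\rk V\leq1$.

If $V$ generates $\sE$, with kernel bundle $\sM$, we have the \emph{dual pair} $(\sM^*,V^*)$, of type $(s,r)$ and of the same degree. The annihilator of $V'\subseteq V$ has rank
\begin{equation}\label{eq:dual}
\rk V'^\perp=s-\dim V'+\rk V'
\end{equation}
in $\sM^*$. Hence if $(\sE,V)$ is balanced and $s\geq1$, then $V^*$ injects into $H^0(\sM^*)$ and the dual pair is balanced. Also, by \eqref{eq:ker}, the isomorphism $\bigwedge^rV\cong\bigwedge^sV^*$ identifies the kernels of $\kappa_1$ for a pair and its dual.

The next lemma is the argument of Zhang \cite{zh}, in any rank.

\begin{lem}\label{lem:petri}
If $C$ is a Petri curve, $\rk V=r$ and $\kappa_1$ is injective, then $\kappa$ is injective.
\end{lem}

\begin{proof}
Let $\xi_i$ be a basis of $W$, and suppose $\sum\tau_i\xi_i=0$ with $\tau_i\in H^0(\bigwedge^{r-1}\sE)$. For $v\in V$ we get $\sum(\tau_i\wedge v)\xi_i=0$, so $\tau_i\wedge v=0$ by injectivity of the Petri map of $\sL$. Since $\rk V=r$, every $\tau_i$ is zero.
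\end{proof}

We call a type with $r\geq2$ and $s\geq0$ \emph{small} if $r=2$, or $s\leq2$, or $k\leq7$. Small types satisfy $(r-2)k<r^2$.

\begin{prop}\label{prop:small}
Suppose that $(\sE,V)$ has small type, and that
\begin{equation}\label{eq:nondeg}
(r-2)\dim V'<r\rk V'\quad\text{for all nonzero }V'\subseteq V,
\end{equation}
as is the case if the pair is balanced. Then $\kappa_1$ is injective.
\end{prop}

\begin{proof}
This is clear for $r=2$. Let $r\geq3$, and suppose $0\neq\eta\in\ker\kappa_1$. Then every contraction of $\eta$ with an element of $V^*$ vanishes in $\bigwedge^{r-1}\sE$. If $s\leq1$, then $\eta$ is decomposable, and its factors span a space of dimension $r$ and rank at most $r-2$. This contradicts \eqref{eq:nondeg}.

Suppose $r=3$. By \eqref{eq:nondeg}, subspaces of ranks $1$ and $2$ have dimensions at most $2$ and $5$ respectively. We cannot have $\eta=v\wedge\Omega$, with $\Omega$ a bivector on a complement of $v$, since then $v$ and the support of $\Omega$ would span a space of rank $1$ and dimension at least $3$. Every trivector has this form when $k=5$, so we may assume $k\in\{6,7\}$, and then $\rk V=3$.

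Let $x,y\in C$ be general. As a form on $V^*$, $\eta$ vanishes whenever two of its arguments lie in $\sE|_x^*$. It therefore vanishes on $\sE|_x^*+\sE|_y^*$. We have just seen that it vanishes on no hyperplane, so $\dim V(-x-y)\geq2$. Thus $V(-x)$ has dimension $k-3$ and rank at most $k-5$. This forces $k=7$, $\rk V(-x)=2$ and $\dim V(-x-y)=2$. Now $V(-x)+V(-y)$ has dimension $6$, hence rank $3$, so $V(-x-y)$ has rank $1$. For general $z$, the planes $V(-x-y)$ and $V(-x-z)$ meet in a line. Their sum has dimension $3$ and rank $1$, a contradiction.

In the remaining cases $r\geq4$, and either $s=2$ or $(r,s)=(4,3)$. Then \eqref{eq:nondeg} gives $\rk V=r$, and we pass to the dual of the pair generated by $V$. If $s=2$, the support of $\eta\in\bigwedge^2V^*$ annihilates $M$. This gives a subspace of $V$ of dimension $r$ and rank $r-2$, which is impossible. If $(r,s)=(4,3)$, then by \eqref{eq:dual} and \eqref{eq:nondeg}, subspaces of $V^*$ of dimensions $1,3,6$ have ranks at least $1,2,3$. So the case of rank $3$ applies to the dual pair.
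\end{proof}

When \eqref{eq:nondeg} fails, we count dimensions differently. Among the nonzero $V'\subseteq V$ maximizing $\dim V'/\rk V'$, choose one of least dimension, and let $\sE'$ be the subsheaf it generates. We call $(\sE',V')$ an \emph{extremal subpair}, and write $r',s',k',d'$ for its invariants. It is balanced.

\begin{prop}\label{prop:excess}
Suppose $d\leq2g-2$, and that an extremal subpair satisfies $(r-2)k'\geq rr'$ and $d'/r'\leq d/r$. Then $\cG^k_{r,\sL}(C)$ has dimension at least $\rho-g+k(k'-1)$ at $(\sE,V)$.
\end{prop}

\begin{proof}
Any nonzero morphism $(\sE',V')\to(\sE,V)$ is injective on $V'$. Indeed, a nonzero kernel would have a strictly smaller ratio of dimension to rank than $V'$, so the image would have a strictly larger one. Evaluating at one nonzero vector, we see that these morphisms form a space of dimension at most $k$.

Consider the stack of bundles $\sF$ of rank $r$ and determinant $\sL$, with a map $\sE'\to\sF$ and $k-k'$ sections of $\sF$. Its dimension is everywhere at least
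$$(r^2-1)(g-1)+\chi(\sE'^*\otimes\sE)+(k-k')\chi(\sE).$$
The open part where the sections and the image of $V'$ span a $k$-dimensional space maps to $\cG^k_{r,\sL}(C)$. The fiber over $(\sE,V)$ is nonempty, of dimension at most $k+k(k-k')$. The dimension at $(\sE,V)$ thus exceeds $\rho-g+k(k'-1)$ by at least
$$\chi(\sE'^*\otimes\sE)-k'\chi(\sE)\geq(r'd-rd')+(g-1)\big((r-2)k'-rr'\big)\geq0.\qedhere$$
\end{proof}

\section{Nodal curves on K3 surfaces}\label{sec:k3}

In this section and the next, $r,s\geq1$ and
$$\theta=\frac1r+\frac1s.$$
A balanced pair has $\rk V=r$. Since we seek lower bounds on its degree, we may assume that $V$ generates $\sE$.

\begin{lem}\label{lem:specialize}
If the general curve of genus $g$ has a generated balanced pair of type $(r,s)$ and degree at most $d$, then so does every smooth curve of genus $g$.
\end{lem}

\begin{proof}
The pair is determined by its Pl\"ucker tensor $\tau\in\bigwedge^rV^*\otimes H^0(\det\sE)$. As in \cite{gi1}, it is balanced if and only if $\tau$ is semistable for $\mathrm{SL}(V)$. Indeed, give a basis of $V$ weights $c_1\leq\dots\leq c_k$ with sum $0$, and let $V_i$ be the span of the first $i$ vectors. The least weight of a monomial on which $\tau$ is nonzero is $\sum_i(c_{i+1}-c_i)(ri/k-\rk V_i)$, and the Hilbert-Mumford criterion applies.

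Realize the given curve as the special fiber of a smooth family over a discrete valuation ring, whose generic fiber has such a pair. Extend $\det\sE$ over the family, and fix a basis of its module of sections. The GIT quotient is projective. So after a finite base change and a change of basis of $V$, a multiple of $\tau$ has semistable reduction. The reduction still satisfies the Pl\"ucker relations, and removing its base points gives the desired pair.
\end{proof}

For a generated balanced pair, neither $\sE$ nor $\sM^*$ has a trivial summand, so $r,s\leq d$. Only finitely many types therefore occur with $d\leq2g-2$. By a \emph{general} curve we will mean a Petri curve \cite{gi2} which carries such a pair, of given type and degree $d\leq 2g-2$, only if a dense set of curves does.

Fix $\delta\geq0$, and put
$$p=g+\delta,\qquad P=p-1,\qquad N=p-2.$$
There is a K3 surface $S$ with $\Pic S=\ZZ H$ and $H^2=2P$, and an integral curve $C_0\in|H|$ whose singularities are exactly $\delta$ nodes \cite{ch,ta}. Its normalization $\nu:C\to C_0$ has genus $g$. We say that a sheaf with $c_1=nH$ has degree $n$, and stability on $S$ means slope stability. Mukai's inequality \cite{mu1} states that a stable torsion-free sheaf of rank $q$ and degree $n$ satisfies
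\begin{equation}\label{eq:mukai}
\ch_2\leq\frac{n^2P+1}{q}-q.
\end{equation}

Let $(\sE,V)$ be a generated balanced pair on $C$ of degree at most $d$, with kernel bundle $\sM$. Then $\sK=\ker(V\otimes\sO_S\to\nu_*\sE)$ is a vector bundle of rank $k$ and degree $-r$. For a node $x$ with preimages $x',x''$, set
$$\epsilon_x=s-\dim(\sM|_{x'}\cap\sM|_{x''}),$$
and let $\epsilon=\sum_x\epsilon_x$. Clearly
\begin{equation}\label{eq:crude}
0\leq\epsilon\leq\delta\min(r,s).
\end{equation}
The cokernel of $V\otimes\sO_S\to\nu_*\sE$ at $x$ is that of $V\to\sE|_{x'}\oplus\sE|_{x''}$, and has length $r-\epsilon_x$. Riemann-Roch then gives $\ch_2(\sK)=rP-\deg\sE-\epsilon$.

Let $\sA$ be a proper nonzero saturated subsheaf of $\sK$, and $\tA$ its saturation in $V\otimes\sO_S$. Both are locally free. Define
$$a=-\deg\sA,\qquad b=s+a-\rk\sA,\qquad \ell=-\deg\tA\geq0.$$
At the generic point of $C$, the image of $\tA$ in $\sE$ has rank $a-\ell$, and its intersection with $\sM$ has corank $b-\ell$ in $\sM$. Hence $\ell\leq\min(a,b)$. If $\ell=0$, then $\tA=V'\otimes\sO_S$ for some $V'\subset V$, and balancedness gives $a,b>0$ and $a/r+b/s\geq1$. In all cases $a,b\geq1$.

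The points $(a,b)$ attached to the proper nonzero steps of the Harder-Narasimhan filtration of $\sK$ will be called the \emph{vertices}. They are the corners of a convex path $\Pi$ from $(0,s)$ to $(r,0)$. They satisfy $a/r+b/s<1$, so at a vertex
$$1\leq\ell\leq\min(a,b).$$

Refine the filtration to one with stable factors, of ranks $k_i$ and degrees $-n_i$. Since $a,b\geq1$ at every step, we have $0<n_i<k_i$. For a path with steps $(n,-n')$, where $n,n'\geq0$, define its \emph{weight} to be $\sum nn'/(n+n')$. The weight of $\Pi$ is $\Sigma=\sum n_i(k_i-n_i)/k_i$. Adding up \eqref{eq:mukai} gives
\begin{equation}\label{eq:basic}
d+\epsilon\ \geq\ X:=P\Sigma+k-\sum_i\frac1{k_i}\ \geq\ N\Sigma+k.
\end{equation}

The key point is that each vertex gives a second bound on $\epsilon$.

\begin{lem}\label{lem:vertex}
Let $(a,b)$ be a vertex.
\begin{enumerate}
\item[(i)] If $\ell=1$, put $\lambda=1-\frac{a-1}r-\frac{b-1}s$. There are integers $w\geq r\lambda$ and $w'\geq s\lambda$ with
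$$\epsilon\leq(a+b-2)\delta+\frac pw+\frac p{w'}-w-w'.$$
\item[(ii)] If $\ell=a=b$, then $d\geq2X-2aP$. In particular, if $(1,1)$ is a vertex, then
$$d\geq D:=2(1-\theta)p+2k-2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sQ=(V\otimes\sO_S)/\tA$ and $\sB=\sQ^{**}$. Let $z_x$ be the length of $\sB/\sQ$ at $x$. Its total length is $z=\ch_2(\tA)+\ch_2(\sB)$.

At a node $x$, the kernel of $\tA|_x\to V$ is $\operatorname{Tor}_1(\sQ,\CC_x)=\operatorname{Tor}_2(\sB/\sQ,\CC_x)$, of dimension at most $z_x$. The determinant of $\sA\to\tA$ has divisor $(a-\ell)C_0$, so this map has corank at most $2(a-\ell)$ at $x$. Finally, the image of $\sA|_x$ in $V$ lies in $\sM|_{x'}\cap\sM|_{x''}$. Hence $s-\epsilon_x\geq\rk\sA-z_x-2(a-\ell)$, and summing over the nodes,
\begin{equation}\label{eq:z}
\epsilon\leq(a+b-2\ell)\delta+z.
\end{equation}

(i) The bundle $\sB$ is generically generated, of degree $1$. Its first stable factor thus has degree $1$ and some rank $w$, and the other factors have degree $0$. By \eqref{eq:mukai}, $\ch_2(\sB)\leq p/w-w$. The preimage of the first factor in $V\otimes\sO_S$ is saturated of degree $0$, so it equals $V'\otimes\sO_S$ for some $V'$. We have $\dim V'=s+a-b+w$ and $\rk V'\leq a-1+w$, and balancedness gives $w\geq r\lambda$. The same argument for the dual pair and $\sB^*\subset V^*\otimes\sO_S$ gives $\ch_2(\tA^*)\leq p/w'-w'$ with $w'\geq s\lambda$.

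(ii) Here $\tA=\sA$, and the injection $\sQ(-H)\to\sK/\sA$ is an isomorphism in codimension $1$, since the two sheaves have the same degree. So $\tA$ and $\sB$ are filtered by stable sheaves of ranks $k_i$, and of degrees $-n_i$ and $k_i-n_i$ respectively. Now \eqref{eq:mukai} gives $z\leq(a+b)P-X$, and we conclude by \eqref{eq:basic} and \eqref{eq:z}. If $(a,b)=(1,1)$, there are just two factors, of ranks $s$ and $r$, so $X=(2-\theta)P+k-\theta$.
\end{proof}

We say that a monotone path from $(0,s)$ to $(r,0)$ \emph{encloses} $\Pi$ if every vertex lies in the sum of its convex hull and $\mathbb R_{\geq0}^2$. We specify paths by their intermediate points.

\begin{lem}\label{lem:enclose}
The weight of a path enclosing $\Pi$ is at most $\Sigma$.
\end{lem}

\begin{proof}
The function $nn'/(n+n')$ is concave and homogeneous, hence superadditive. So replacing part of a path by its chord does not decrease the weight. By such moves we pass first to the lower convex hull, and then, cutting along the line spanned by each edge of $\Pi$, to $\Pi$ itself.
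\end{proof}

\begin{cor}\label{cor:smooth}
Put $\sigma(r,s)=2-\theta$ if $r,s\geq2$, and $\sigma(r,s)=1-1/k$ otherwise. On a general curve, a balanced pair of degree $d\leq2g-2$ satisfies
$$d\geq(g-2)\sigma(r,s)+k>(g-1)\sigma(r,s).$$
In particular, $g-2\geq(k-2)/\theta$ if $r,s\geq2$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:specialize} and \eqref{eq:basic} with $\delta=0$. If $r,s\geq2$, the path through $(1,1)$ encloses $\Pi$. Otherwise there are no vertices.
\end{proof}

\section{Application to balanced pairs}\label{sec:balanced}

We now choose $\delta$ and rule out every shape of $\Pi$. In both propositions we use Lemma \ref{lem:specialize} to pass to the setting of \S\ref{sec:k3}. Note that $d\leq2g-2$ reads $d\leq2N+2-2\delta$.

\begin{prop}\label{prop:three}
If a general curve has a balanced pair of type $(3,s)$ and degree $d\leq2g-2$, with $s\geq9$, then $g-1>2s^2/5$.
\end{prop}

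\begin{proof}
Suppose not, and take $\delta=\lceil g/2\rceil$. Then
$$p/3\leq\delta\leq(p+1)/3,\qquad p\leq2s^2/3\leq s(s-3).$$
By \eqref{eq:basic}, $\epsilon\geq N(\Sigma-2)+s+1+2\delta$. In each of the following cases we contradict the upper bounds on $p$.

(a) If $(1,1)$ is a vertex, then $d\geq D$ gives $\theta p\geq k+\delta$, so $p\geq s(s+3)$.

(b) If $(1,2)$ is a vertex, the path through $(1,2),(2,1)$ gives $\Sigma-2\geq-1/(s-1)$. Lemma \ref{lem:vertex}(i) applies with $w\geq3$ and $w'\geq s-1$, so
$$s+1+2\delta-\frac p{s-1}\leq\epsilon\leq\delta+\frac p3+\frac p{s-1}-s-2.$$
Hence $p>s(s-1)$.

(c) If $(2,1)$ is a vertex and $(1,2)$ is not, the path through $(1,3),(2,1)$ gives $\Sigma-2\geq\frac16-\frac1{s-2}$. Now $w\geq2$ and $w'\geq2s/3$, so $\epsilon\leq\delta+\frac p2+\frac{3p}{2s}-2-\frac{2s}3$. We obtain
$$\frac{5s+8}3\leq\frac p{s-2}+\frac{3p}{2s},$$
whereas $p\leq2s^2/3$ makes the right side at most $5s/3+2$.

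(d) If $(1,3)$ is a vertex and $(2,1)$ is not, then it is the only vertex, and $\Sigma-2=\frac15-\frac1{s-2}$. The sheaves $\sA$ and $\sK/\sA$ are stable, of ranks $s-2$ and $5$ and degrees $-1$ and $-2$. In the proof of Lemma \ref{lem:vertex}(i) we have $w'=s-2$ and $3\leq w\leq5$. If $w=5$, then $\epsilon\leq2\delta+\frac p5+\frac p{s-2}-s-3$, and so $p>s(s-2)$.

If $w\leq4$, take the subspace $V'$ from that proof. By balancedness it has rank $3$, so it generates a pair of type $(3,s+w-5)$ and degree at most $d$. The bundle attached to this pair is $\sK'=\sK\cap(V'\otimes\sO_S)$. The sheaf $\sK'/\sA$ has rank $w$ and degree $-2$, and it is semistable. For $w=4$ this holds because it lies in the stable sheaf $\sK/\sA$. For $w=3$ it holds because $\sK'/\sA$ agrees in codimension $1$ with the first stable factor of $\sB$, twisted by $-H$. The new pair thus has the single vertex $(1,w-2)$, with the same $\ell$, $w$ and $w'$. Once these data are known, the inequalities in (a) and (b) do not use balancedness. They give $p\geq(s-2)(s+1)$ if $w=3$, and $p>(s-1)(s-2)$ if $w=4$.

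(e) Otherwise the path through $(1,4)$ encloses $\Pi$, so $\Sigma-2\geq\frac13-\frac1{s-3}$. Then $\epsilon\leq3\delta$ gives $N\geq s(s-3)$.
\end{proof}

For $r,s\geq4$ and $k\geq10$, define $U=U(r,s)=U(s,r)$ by Table \ref{tab}, and put $U=\theta$ for all types not listed there. Always $U\leq\theta$. The columns $\Gamma$ and $G$ are explained in the proof of Theorem \ref{thm:empty}.

\begin{table}[ht]
$$\begin{array}{c|c|c|c||c|c|c|c}
(r,s)&U&\Gamma&G&(r,s)&U&\Gamma&G\\\hline
(4,6)&1/8&26&22&(5,11)&5/21&203&172\\
(4,7)&1/8&31&30&(5,12)&5/21&254&219\\
(4,8)&1/5&47&39&(5,13)&5/21&315&275\\
(4,9)&1/5&56&50&(5,14)&5/21&390&342\\
(4,10\text{--}14)&2/7&\geq135&\leq131&(5,15)&5/21&482&420\\
(4,15\text{--}19)&2/7&\geq394&\leq269&(6,6)&1/5&62&60\\
(5,5)&1/10&26&26&(6,7)&0.22&97&91\\
(5,6)&1/6&39&38&(6,8)&0.225&141&134\\
(5,7)&5/21&74&54&(7,7)&0.225&155&148\\
(5,8)&5/21&98&75&(7,8)&0.225&237&230\\
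(5,9)&5/21&127&101&(8,8)&0.225&436&383\\
(5,10)&5/21&162&133&(9,9)&0.215&1741&1050
\end{array}$$
\caption{The types with $U<\theta$.}\label{tab}
\end{table}

\begin{prop}\label{prop:four}
If a general curve has a balanced pair of type $(r,s)$ and degree $d\leq2g-2$, with $r,s\geq4$ and $k\geq10$, then
\begin{equation}\label{eq:four}
(1-U)(d/2-k+1)>(1-\theta)(g-2).
\end{equation}
In particular, there is no such pair when $U=\theta$.
\end{prop}

\begin{proof}
By duality we may assume $r\leq s$. Suppose that \eqref{eq:four} fails, and let $\delta\geq0$ be least such that $d<D$. By Lemma \ref{lem:vertex}(ii), $(1,1)$ is not a vertex. Put $y=\Sigma-2+\theta$. Averaging $d<D$ with $d\leq2N+2-2\delta$ and using \eqref{eq:basic}, we find
\begin{equation}\label{eq:star}
\epsilon>Ny+\delta-2+2\theta.
\end{equation}

Write $t=\lfloor r/2\rfloor+1$ and $\phi_i(x)=\frac1{x-i}-\frac1x$. If one of the following paths encloses $\Pi$, Lemma \ref{lem:enclose} gives the stated lower bound for $y$.
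$$\renewcommand{\arraystretch}{1.3}\begin{array}{l|l}
(1,2),(2,1)&y_1=\frac12-\phi_1(r)-\phi_1(s)\\
(1,3),(2,1)&y_1'=\frac23-\phi_1(r)-\phi_2(s)\\
(1,i+1),(2,2),(i+1,1)\quad(2\leq i\leq r/2)&y_i=2-\frac2i-\phi_i(r)-\phi_i(s)\\
(1,t+1),(2,2)&y_c=2-\frac3r-\frac1t-\phi_t(s)\\
(1,t+1),(2,3),(3,2)&y_*=\frac52-\frac4{r-1}+\frac1r-\frac1{t-1}-\phi_t(s)
\end{array}$$
The first path always encloses $\Pi$, so $y\geq y_1\geq1/3$. Corollary \ref{cor:smooth} gives $N\geq16$. Hence $\epsilon>0$ by \eqref{eq:star}, and so $\delta\geq1$.

By minimality of $\delta$, we have $d/2-k+1\geq(1-\theta)P$. Since $d/2\leq P-1$, this implies $P\geq rs$. Since \eqref{eq:four} fails, it also implies $\delta+1\leq UP$, and so $\delta+1-\theta\leq UN$. Combining \eqref{eq:star} with \eqref{eq:crude}, we get
\begin{equation}\tag{A}
y<(r-1)U.
\end{equation}
At a vertex with $\ell=1$ and $\lambda\geq1/2$ we have $w,w'\geq2$. Then \eqref{eq:star} and Lemma \ref{lem:vertex}(i) give
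\begin{equation}\tag{B}
y<(a+b-3)U+\frac1w+\frac1{w'}\leq(a+b-3)U+\frac\theta\lambda.
\end{equation}
For the types $(4,6)$, $(4,7)$ and $(5,5)$ we have $y_1\geq(r-1)U$, contradicting (A). We exclude these types from now on.

There is at most one vertex of the form $(1,j+1)$, and at most one of the form $(j'+1,1)$. Set $j=\infty$ or $j'=\infty$ if there is none, and let $J=\min(j,j')\geq1$. Each numerical inequality below improves as $s$ grows, as long as $U$ stays constant or stays equal to $\theta$. It is therefore enough to test the least $s$ in each such range.

\smallskip
\emph{Case 1: $J=1$.} Suppose $j=1$. At $(1,2)$ we have $w'\geq s-1$. We also have $w\geq r$ if $r<s$, and $w\geq r-1$ if $r=s$. The inequality $y_1\geq1/w+1/w'$ holds for $(4,8)$, $(5,6)$ and $(6,6)$, and hence for all remaining types. This contradicts (B).

Suppose instead $j'=1<j$. Then $y\geq y_1'$. The inequality $y_1'\geq\theta r/(r-1)$ holds for $(4,8)$ and $(5,6)$, and hence for all remaining types. This contradicts (B) at $(2,1)$.

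\smallskip
\emph{Case 2: $r=4$ and $J\geq2$.} If $j=2$, then $y\geq y_2$, and (B) at $(1,3)$ gives $U>y_2-\theta s/(s-2)$. For $s=8,10,20$ the right side is $\frac5{24},\frac{23}{80},\frac{37}{90}$, a contradiction. If $j\geq3$, then $y\geq y_c=\frac{11}{12}-\phi_3(s)$. This exceeds $0.84$, $0.87$, $0.9$ for $s=8,10,20$, contradicting (A).

\smallskip
\emph{Case 3: $(r,s)=(6,6)$ and $J\geq3$.} Here $y\geq y_3=1=5U$, contradicting (A). We omit this situation from the last two cases.

\smallskip
\emph{Case 4: $r\geq5$ and $2\leq J\leq r/2$.} We have $y\geq y_J$, and the vertex defining $J$ has $\lambda\geq1-J/r$. To contradict (B) it suffices to show that
$$y_J-\frac{\theta r}{r-J}\geq(J-1)U.$$
If $J\geq4$, the left side is at least $2-2/J-3\theta$, and we use $U\leq\theta\leq1/J$.

If $J=3$, the inequality holds with $\theta$ in place of $U$ for $(7,7)$ and $(6,9)$, and hence for all larger types. For $(6,7)$ and $(6,8)$ the left side is $\frac{37}{84}$ and $\frac{61}{120}$, which suffices.

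If $J=2$, it holds with $\theta$ in place of $U$ for $(6,6)$ and $(5,9)$, and hence for all larger types. For $(5,6)$, $(5,7)$, $(5,8)$ the left side is $\frac{31}{180},\frac5{21},\frac{17}{60}$, which suffices.

\smallskip
\emph{Case 5: $r\geq5$ and $J\geq t$.} We have $y\geq y_c$. If $r=5$, then $y_c=\frac{16}{15}-\phi_3(s)$ is at least $0.9$, $0.959$, $1.052$ for $s=6,7,16$, contradicting (A). If $r\geq6$, then $y_c\geq89/84$, with equality for $(6,7)$.

Suppose that $(2,2)$ is a vertex. If $\ell=1$ there, (B) gives $y<\theta+\theta/(1-\theta)<1$, which is false. So $\ell=2$. There are at most four stable factors, whence $X\geq P\Sigma+k-2$. Lemma \ref{lem:vertex}(ii) then gives $d-D>2P(y-1)-4$. This is positive because $P\geq rs\geq42$, contradicting the choice of $\delta$.

Thus $(2,2)$ is not a vertex, and $y\geq y_*$. We claim that $y_*\geq(r-1)U$, contradicting (A). For $r\geq10$ we have
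$$y_*-(r-1)\theta\geq\frac12-\frac4{r-1}-\frac2{r-2}+\frac2r\geq\frac1{180}.$$
For $6\leq r\leq9$ the claim follows from these values.
$$\setlength{\arraycolsep}{3pt}\begin{array}{c|ccccccccc}
&(6,7)&(6,8)&(6,9)&(7,7)&(7,9)&(8,8)&(8,9)&(9,9)&(9,10)\\\hline
y_*\geq&1.34&1.40&1.44&1.45&1.55&1.59&1.664&1.722&1.76\\
(r-1)U\leq&1.10&1.13&1.39&1.35&1.53&1.58&1.653&1.720&1.69
\end{array}$$
This exhausts the cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:empty}]
The second assertion is part of Proposition \ref{prop:four}. For the first, put $e=2g-2-d\geq0$, so that
\begin{equation}\label{eq:rho}
\rho-g=-\big((r-2)(s-2)-3\big)(g-1)-ke-k^2.
\end{equation}
By duality assume $r\leq s$, and suppose $\rho-g+\binom kr>0$. The type is not $(3,5)$, for which this number is $-8-8e$. Hence
\begin{equation}\label{eq:G}
g\leq G(r,s):=\left\lceil\frac{\binom kr-k^2}{(r-2)(s-2)-3}\right\rceil.
\end{equation}
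For $(3,6),(3,7),(3,8),(4,4),(4,5)$ we have $G=3,10,15,6,15$, contradicting the last assertion of Corollary \ref{cor:smooth}. When $r=3$, \eqref{eq:G} implies
\begin{equation}\label{eq:G3}
g-1<k(k-1)/6,
\end{equation}
which contradicts Proposition \ref{prop:three} for $s\geq9$. In all other cases Proposition \ref{prop:four} shows that the type is in Table \ref{tab}, and that
$$g>\Gamma:=\left\lfloor k+\frac{(1-\theta)(k-2)}{\theta-U}\right\rfloor.$$
But $\Gamma\geq G$ throughout the table.
\end{proof}

\section{The case of stable pairs}

An $\alpha$-stable pair need not be balanced, or even generically generated. We handle this by applying the preceding results to an extremal subpair.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=h^1(\sL)$ and $\gamma=g-1$. By Proposition \ref{prop:kappa} we may assume $k\geq r$ and $m\geq1$, so that $d\leq2\gamma$. Since $\alpha$-stability is open, the given component contains an $\alpha$-stable pair $(\sE,V)$ lying on no other component. Its automorphism group in $\cG^k_{r,\sL}(C)$ is finite, so the component has dimension at least $0$. We may therefore assume that \eqref{eq:bound} is positive.

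Let $(\sE',V')$ be an extremal subpair. If $(\sE,V)$ is not balanced, then $s'/r'>s/r$, so $r'<r$ and $s'\geq1$. Stability and Corollary \ref{cor:smooth} then give
\begin{equation}\label{eq:sub}
\gamma\,\sigma(r',s')<d'<\frac{r'}rd.
\end{equation}

\smallskip
\emph{Step 1: $m\geq2$.} Since $m\,h^0(\sL)\leq g$, we have $d\leq\gamma-m+g/m$. Thus $d\leq3(\gamma-1)/2$, and $d<4\gamma/3$ if $m\geq3$.

Suppose $r=2$. If $\rk V=2$, then $\kappa$ is injective by Lemma \ref{lem:petri}. If $\rk V=1$, then \eqref{eq:sub} leaves only $k=2$, or $k=3$ and $m=2$. In the first case $\kappa$ is injective by \eqref{eq:ker}. In the second, any two bivectors on $V$ have a common factor, so each element of $\bigwedge^2V\otimes W$ is divisible by some nonzero $v\in V$. As $v\notin M$, \eqref{eq:ker} again shows that $\kappa$ is injective.

Suppose $r\geq3$ and the pair is balanced. If its type is small, $\kappa$ is injective by Proposition \ref{prop:small} and Lemma \ref{lem:petri}. Otherwise Corollary \ref{cor:smooth} gives $\sigma(r,s)<3/2$, so $\{r,s\}=\{3,5\}$ and $d>22\gamma/15$. This forces $m=2$ and $\gamma>45$, so $e>6$. By \eqref{eq:rho}, the number \eqref{eq:bound} is then $48-8e<0$, contrary to our assumption.

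Suppose $r\geq3$ and the pair is not balanced. Then $\sigma(r',s')<3r'/(2r)$. This excludes $r'=1$. It also excludes $s'\geq2$, as $\frac32-\frac1{r'}\geq\frac{3r'}{2(r'+1)}$ for $r'\geq2$. So $s'=1$ and $r<3(r'+1)/2$, whence $r\leq2r'$. If $k-\rk V\geq2$, then
$$\frac k{\rk V}\geq1+\frac2r\geq\frac{k'}{r'}.$$
By extremality equality holds throughout, so $\rk V=r$ and the pair is balanced, a contradiction. Hence $k-\rk V\leq1$, and $\kappa$ is injective.

\smallskip
\emph{Step 2: $m=1$ and the type is small.} If \eqref{eq:nondeg} holds, then $\kappa$ is injective by Proposition \ref{prop:small}. Otherwise $r\geq3$ and $(r-2)k'\geq rr'$. The pair is not balanced, so $\sigma(r',s')<2r'/r$. This excludes $s'=1$, for which $r\geq2r'+2$. It then excludes $r'=1$ as well. So $\sigma(r',s')\geq1$, and $r'>r/2$.

If $s\leq2$, we get $k'-1\geq r'+1>k/2$, so $k(k'-1)\geq\binom kr$. For the types $(3,3)$, $(3,4)$ and $(4,3)$ we get $r'=r-1$ and $k'\geq6$, so $k(k'-1)\geq5k\geq\binom kr$. In both cases Proposition \ref{prop:excess} gives the bound.

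\smallskip
\emph{Step 3: $m=1$, $r,s\geq3$ and $k\geq8$.} We derive a contradiction. Positivity of \eqref{eq:bound} gives $\{r,s\}\neq\{3,5\}$ and $g\leq G(r,s)$. By Theorem \ref{thm:empty} the pair is not balanced, so
\begin{equation}\label{eq:two}
rs'>sr',\qquad \sigma(r',s')<2r'/r.
\end{equation}
These are incompatible if $r'=1$ or $s'=1$. If $s'=2$, they give $2r\geq3r'+1$ and then $r'\leq3$, leaving only the excluded type $(r,s)=(5,3)$. So $r'\geq2$ and $s'\geq3$. With $\theta'=1/r'+1/s'$, Corollary \ref{cor:smooth} and \eqref{eq:sub} give
\begin{equation}\label{eq:diamond}
\gamma\Big(\theta'-\frac{2(r-r')}r\Big)>k'-2.
\end{equation}

Suppose $s'=3$. If $s\geq4$, then \eqref{eq:two} gives $3r\geq4r'+1$ and then $r'\leq3$, leaving only the small type $(r,s)=(3,4)$. So $s=3$, and $6\leq r<6r'^2/(5r'-3)$.
\begin{itemize}
\item If $r'\geq9$, then $r\leq\lfloor9r'/7\rfloor$, and so $(r+3)(r+2)/6\leq2r'^2/5$. Now \eqref{eq:G3} contradicts Proposition \ref{prop:three} for the dual of $(\sE',V')$.
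\item If $r'\leq8$, then $r\leq r'+2$. The bracket in \eqref{eq:diamond} is at most $1/3$, so $\gamma>3(r-1)$. But $G(r,3)=3,10,15,19,24$ for $r=6,\dots,10$.
\end{itemize}

Suppose $s'\geq4$. If $r'\geq7$, then Proposition \ref{prop:four} and $d'<2\gamma r'/(r'+1)$ give
$$U(r',s')<\frac1{s'}+\frac{\theta'}{r'}.$$
This is false if $U(r',s')=\theta'$. By Table \ref{tab} it is also false if $s'\geq6$, if $s'=5$ and $r'\geq9$, and if $s'=4$ and $r'\geq10$.

In what remains $r'\leq9$, and positivity of the bracket in \eqref{eq:diamond} forces $r=r'+1$. Then $s<s'r/(r-1)$, and \eqref{eq:diamond} becomes
$$\gamma\Big(\frac1{s'}-\frac{r-2}{r(r-1)}\Big)>r+s'-3.$$
Whenever this bracket is positive, we obtain the following bounds.
$$\begin{array}{c|ccccc}
s'&4&4&5&6&\geq7\\
r&\leq9&10&\leq9&\leq7&\leq7\\\hline
\gamma>&60&68&107&210&462\\
G(r,s)\leq&50&62&101&91&350
\end{array}$$
(In the first column $r\geq4$, because $r=3$ would give $s\leq5$.) Every column contradicts $g\leq G(r,s)$.
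\end{proof}

\section{Further discussion}

The proof shows that \eqref{eq:bound} holds for two different reasons. For small types it is a dimension estimate, coming from Propositions \ref{prop:kappa} and \ref{prop:excess}. For all other types with $k\geq r$ and $\sL$ special, a general curve has no $\alpha$-stable pair whenever \eqref{eq:bound} is positive.

We have not shown that the bound is attained, and the examples in \cite[\S4]{gn} show that it need not be for an individual $\sL$. Nor is the second part of Theorem \ref{thm:empty} likely to be optimal. Formula \eqref{eq:rho} suggests asking whether a general curve, of any genus, has no $\alpha$-stable pair with special determinant when $r,s\geq3$ and $k\geq8$. Our argument does not decide this. For a type such as $(4,4)$ in large genus, the number of nodes needed to exclude the vertex $(1,1)$ is so large that \eqref{eq:basic} no longer prevents $\sK$ from being stable.

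\end{document}
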